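\documentclass[10pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\HFK}{\mathit{HFK}}
\newcommand{\HFKR}{\mathit{HFKR}}

\begin{document}

\title{Bruhat order and a real knot Floer spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{real knot Floer homology; grid diagram; Bruhat order; twisted involution; stable homotopy type}
\subjclass[2020]{57K18, 20F55, 06A07, 55P91}


\begin{abstract}
We show that, in each Alexander grading, the grid complex of a knot is a convex subset of the Bruhat order of a Coxeter group. For a strongly invertible knot, the real grid complex is the set of twisted involutions in this subset. This assigns to a real grid diagram a finite $\Z/2$-spectrum whose homology is knot Floer homology, and whose geometric fixed points have real knot Floer homology as their homology. As an application, we extend Hendricks's localization theorem to the minus version, and bound the difference between the ordinary and the real $\tau$-invariant.
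\end{abstract}

\maketitle

\section{Introduction}

Real Heegaard Floer homology is an invariant of $3$-manifolds with an involution, due to Gary Guth and Ciprian Manolescu \cite{GM}. It has a version for strongly invertible knots, which was proposed by Kristen Hendricks \cite{Hen} and developed by Yonghan Xiao \cite{Xiao}. This is the real counterpart of the knot Floer homology of \cite{OS,Ras}. We will be working with the minus version $\HFKR^-(K)$ and the hat version $\widehat{\HFKR}(K)$ for knots in $S^3$, with coefficients in $\F_2$.

The real theory sees a good deal about the symmetry. Xiao showed that it distinguishes the strong inversions on all knots with at most seven crossings, and that it gives lower bounds on equivariant unknotting numbers \cite{Xiao}. Hendricks constructed a localization spectral sequence from $\widehat{\HFK}(K)$ to $\widehat{\HFKR}(K)$ \cite{Hen}. Her argument needs an exact symplectic manifold, and so it is confined to the hat version. Integral coefficients in real Heegaard Floer theory have recently been treated by Ciprian Bonciocat \cite{Bon}.

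Real Seiberg--Witten theory has a stable homotopy refinement, which is obtained from the ordinary one by passing to fixed points \cite{KMT}. It is natural to ask for the same picture in Heegaard Floer theory. For ordinary knots, Sucharit Sarkar built a flow category from the grid complex of \cite{MOS,MOST} by proving that its intervals are shellable \cite{Sar}, and Manolescu and Sarkar constructed a spectrum by framing moduli spaces one dimension at a time \cite{MS}. To our knowledge, no such refinement has been constructed for any version of the real theory.

In this paper we construct one for strongly invertible knots, and we do so without choosing any framings. We glue two affine symmetric groups along $S_n$ to get a Coxeter group $\Gamma$, and we embed each Alexander grading of a grid complex of index $n$ as a convex subset of the Bruhat order of $\Gamma$ (Theorem~\ref{thm:embed}). Bruhat order is the face poset of a regular CW complex, so the grid complex becomes the cellular chain complex of a subquotient. The reflection of a real grid diagram becomes a twisted inversion of $\Gamma$. Its fixed set is again a regular CW complex, by a theorem of Axel Hultman, and the fixed part of our subquotient realizes the real grid complex. The outcome is a finite $\Z/2$-spectrum which refines both theories at once (Theorem~\ref{thm:spectrum}).

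We prove that this spectrum depends only on the real grid diagram. We do not prove that it is unchanged by grid moves, so its homotopy type is not shown to be a knot invariant. Its mod $2$ homology groups are invariants, however, and Smith theory gives new relations between them (Theorem~\ref{thm:smith}). For instance, we will show that
\[
|\tau(K)-\tau_R(K)|\leq\dim\HFK^-_{\mathrm{red}}(K)-\dim\HFKR^-_{\mathrm{red}}(K),
\]
where the subscript denotes the torsion submodule, and $\tau_R$ is the real $\tau$-invariant measured in the ordinary Alexander grading.

\section{Bruhat order}\label{sec:bruhat}

This section collects what we need about posets and Coxeter groups; our reference is \cite{BB}. A subset $C$ of a poset is \emph{convex} if $a\leq b\leq c$ and $a,c\in C$ imply $b\in C$. A subset $B\subseteq C$ is an \emph{ideal} of $C$ if it contains every element of $C$ that lies below an element of $B$. We write $|C|$ for the order complex of $C$. The elements covered by $g$ are called the \emph{coatoms} of $g$.

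A graded poset $P$ with finite intervals and a minimum $e$ is a \emph{CW poset} if $|(e,g)|$ is a sphere for all $g\neq e$. In that case $P\sm\{e\}$ is the face poset of a regular CW complex, in which the closed cell of $g$ is $|(e,g]|$ and has dimension one less than the rank of $g$ \cite{Bj}.

\begin{defn}\label{defn:Y}
Let $C$ be a finite convex subset of a CW poset $P$, with $e\notin C$, and let $I$ be the ideal of $P\sm\{e\}$ generated by $C$. Then $I\sm C$ is also an ideal, and we define the pointed space $Y(C)=|I|/|I\sm C|$.
\end{defn}

Apart from its basepoint, $Y(C)$ has one cell for each element of $C$. The incidence number of $g$ and $h$ is $\pm1$ if $g$ covers $h$, and is zero otherwise. Replacing $I$ by a larger finite ideal does not change the subquotient formed by these cells. If $B$ is an ideal of $C$, then $Y(B)$ is a subcomplex of $Y(C)$ with quotient $Y(C\sm B)$.

Now let $(\Gamma,S)$ be a Coxeter system, with length function $\ell$ and Bruhat order $\leq$. Every coatom of $g$ is obtained by deleting one letter from any given reduced word for $g$. For a standard parabolic subgroup $W$, each coset $gW$ has a unique minimal element $d$, namely the one with no right descent in $W$, and $\ell(dh)=\ell(d)+\ell(h)$ for all $h\in W$. The map $g\mapsto d$ preserves the order. The same statements hold for cosets on the other side.

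\begin{thm}\cite{BW,Bj}\label{thm:cw}
The Bruhat order of $\Gamma$ is a CW poset with rank function $\ell$.
\end{thm}

Let $\theta$ be an automorphism of $\Gamma$ with $\theta(S)=S$ and $\theta^2=\mathrm{id}$. Then $R(g)=\theta(g)^{-1}$ is an involution of the Bruhat order. Its fixed points are the \emph{twisted involutions}, and we write $C^R$ for the set of twisted involutions in a subset $C$.

\begin{thm}\cite{Hul1,Hul2}\label{thm:hultman}
The poset $\Gamma^R$ is graded, and its open intervals are PL spheres. Its rank function $\rho$ satisfies $\rho(\theta(s)gs)=\rho(g)+1$ whenever $g\in\Gamma^R$, $s\in S$ and $\ell(\theta(s)gs)=\ell(g)+2$.
\end{thm}

For the symmetric group with $\theta=\mathrm{id}$, the rank of an involution $y$ with $f$ fixed points is
\begin{equation}\label{eq:incitti}
\rho(y)=\tfrac12\inv(y)+\tfrac14(n-f),
\end{equation}
where $\inv$ counts inversions \cite{Inc}.

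If $C\subset\Gamma\sm\{e\}$ is finite, convex and $R$-invariant, then $R$ acts simplicially on the order complexes of Definition~\ref{defn:Y}. A chain which is preserved by $R$ is fixed elementwise. Hence $Y(C)$ is a finite $\Z/2$-CW complex, and its fixed set is the space $Y(C^R)$ formed in the CW poset $\Gamma^R$.

The next two lemmas show how these spaces change when $C$ is moved deeper into the group.

\begin{lem}\label{lem:prism}
Let $C\subset\Gamma\sm\{e\}$ be finite and convex, and let $s\in S$ satisfy $cs>c$ for all $c\in C$. Then $C\cup Cs$ is convex, $C$ is an ideal of it, and the reduced integral homology of $Y(C\cup Cs)$ vanishes. The same holds for multiplication on the left.
\end{lem}

\begin{proof}
The set $C\cup Cs$ is the preimage of $C$ under the order preserving map $g\mapsto\min(g,gs)$, so it is convex. If $cs\leq c'$ for some $c,c'\in C$, then $cs\in C$ by convexity. This is impossible, since $s$ is a descent of $cs$. Thus $C$ is an ideal. Finally, the preimages of the initial segments of a linear extension of $C$ filter $Y(C\cup Cs)$. Each successive quotient has two cells $c$ and $cs$, with incidence number $\pm1$.
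\end{proof}

Let $\sigma$ denote the sign representation of $\Z/2$. All our equivariant spectra are genuine.

\begin{lem}\label{lem:suspend}
Let $C\subset\Gamma\sm\{e\}$ be finite, convex and $R$-invariant, and let $s\in S$ satisfy $\ell(\theta(s)cs)=\ell(c)+2$ for all $c\in C$. Then $C'=\theta(s)Cs$ is convex and $R$-invariant, and $Y(C')$ is equivariantly stably equivalent to $\Sigma^{1+\sigma}Y(C)$.
\end{lem}

\begin{proof}
Put $E=C\cup Cs$ and $B=E\cup\theta(s)E$. The four sets $C$, $Cs$, $\theta(s)C$ and $C'$ are disjoint, because they are told apart by whether $s$ is a right descent and whether $\theta(s)$ is a left descent. The involution $R$ preserves the first and the last, and exchanges the other two. Applying Lemma~\ref{lem:prism} on the right and then on the left, we see that $B$ is convex, that $Y(E)$ and $Y(B)$ are acyclic, and that $E$ is an ideal of $B$. Therefore $E\cup R(E)$ is an ideal of $B$, and its complement $C'$ is convex.

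The set $B^R$ consists of the pairs $c$, $\theta(s)cs$ with $c\in C^R$, and each such pair is a covering relation of $\Gamma^R$. The two coset projections compose to an order preserving map $B^R\to C^R$, and the filtration in the proof of Lemma~\ref{lem:prism} shows that $Y(B^R)$ is acyclic as well. Hence $Y(B)$ is equivariantly stably contractible, and $Y(C')\simeq\Sigma Y(E\cup R(E))$ stably.

Since $E\cap R(E)=C$, the space $Y(E\cup R(E))$ is the pushout of
\[
Y(C)\longleftarrow(\Z/2)_+\wedge Y(C)\hookrightarrow(\Z/2)_+\wedge Y(E).
\]
The last term is stably contractible. The pushout is therefore stably equivalent to the cofiber of the first map, which is $\Sigma^{\sigma}Y(C)$.
\end{proof}

\section{Grid diagrams}\label{sec:grid}

We recall the grid complex from \cite{MOS,MOST,OSS}, in coordinates that suit the next section. Fix $n\geq3$. Divide the torus $\R^2/n\Z^2$ into $n^2$ unit squares, called \emph{cells}, which are centered at the points $(c,r)\in(\Z/n)^2$. The cell $(c,r)$ lies in \emph{column} $c$ and \emph{row} $r$. For $1\leq k\leq n$, let $\beta_k$ be the vertical circle and $\alpha_k$ the horizontal circle with coordinate $k-\frac12$. A \emph{grid diagram} has markings $X_1,\dots,X_n,O_1,\dots,O_n$, with one $X$ and one $O$ in each row and in each column. We assume that the diagram represents a knot $K$. After a translation, we also assume that the cell $(0,0)$ contains an $X$ marking.

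A \emph{generator} is a permutation $x\in S_n$, drawn as the set of points $\beta_k\cap\alpha_{x(k)}$. A \emph{domain} from $x$ to $y$ is an integer valued function $D$ on the cells such that, at each intersection point of the circles, the quantity
\[
D(\mathrm{NE})+D(\mathrm{SW})-D(\mathrm{NW})-D(\mathrm{SE})
\]
is $1$ on $x\sm y$, is $-1$ on $y\sm x$, and is $0$ elsewhere. Domains from $x$ to $y$ exist, and any two differ by a linear combination of rows and columns. A domain is \emph{positive} if $D\geq0$. An \emph{empty rectangle} from $x$ is an embedded rectangle whose lower left and upper right corners belong to $x$, and whose interior contains no point of $x$. The Maslov index $\mu$ of domains is additive, and it equals one on empty rectangles.

\begin{lem}\cite[Lemma 3.5]{Sar}\label{lem:decompose}
Every positive domain $D$ from $x$ to $y$ is the sum of a sequence of $\mu(D)$ empty rectangles leading from $x$ to $y$.
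\end{lem}

Generators have a Maslov grading $M$ and an Alexander grading $A$. For any domain $D$ from $x$ to $y$, they satisfy
\[
M(x)-M(y)=\mu(D)-2\sum_iD(O_i),\qquad A(x)-A(y)=\sum_i\bigl(D(X_i)-D(O_i)\bigr).
\]
We extend both gradings to the monomials $\x=x\prod_iU_i^{k_i}$, with $k_i\in\Z$, by letting each $U_i$ lower $M$ by two and $A$ by one. Let $\mc{G}^\infty_s$ be the set of monomials with $A=s$.

Given $\x=x\prod U_i^{k_i}$ and $\y=y\prod U_i^{l_i}$ in $\mc{G}^\infty_s$, there is a unique domain $D(\x,\y)$ from $x$ to $y$ which is $0$ at every $X_i$ and is $l_i-k_i$ at $O_i$. Indeed, start with any domain, and add multiples of rows and columns while travelling once along the knot. This corrects the values at all the markings but one, and the last value is then forced by the formula for $A$. For uniqueness, a combination of rows and columns which vanishes at all the markings has one coefficient on all the rows and the opposite coefficient on all the columns, so it is zero.

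We order $\mc{G}^\infty_s$ by setting $\y\preceq\x$ if $D(\x,\y)$ is positive. Note that $M(\x)-M(\y)=\mu(D(\x,\y))$. The subset $\mc{G}_s$ on which all $k_i\geq0$ is finite and convex. So is the subset $\mc{G}^{<k}_s\subseteq\mc{G}_s$ on which $k_1<k$. The \emph{grid complex} $\mathit{GC}^-$ has the $\F_2$-basis $\bigsqcup_s\mc{G}_s$, and the coefficient of $\y$ in $\partial\x$ is one exactly when $D(\x,\y)$ is an empty rectangle.

\begin{thm}\cite{MOS,OSS}
The homology of $\mathit{GC}^-$ is the $\F_2[U]$-module $\HFK^-(K)$, where $U$ acts as $U_1$. The homology of $\mathit{GC}^-/U_1$ is $\widehat{\HFK}(K)$.
\end{thm}

Consider the two reflections $R_+(a,b)=(b,a)$ and $R_-(a,b)=(-b,-a)$ of the torus. Each exchanges the $\alpha$ circles with the $\beta$ circles, fixes the cell $(0,0)$, and takes domains to domains. On generators, $R_+x=x^{-1}$ and $R_-x=w_0x^{-1}w_0$, where $w_0(k)=n+1-k$.

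A \emph{real grid diagram} is a grid diagram together with a reflection $R=R_\epsilon$, $\epsilon=\pm1$, which preserves the set of $X$ markings and the set of $O$ markings, and which fixes exactly one marking of each kind. We take these to be the $X$ in the cell $(0,0)$ and the marking $O_1$. Such a diagram represents a strongly invertible knot whose two fixed points are labeled $O$ and $X$, and every such knot has a real grid diagram \cite{Xiao}. The labeling will be understood as part of $K$.

Let $f(x)$ be the number of points of $x$ on the axis of $R$. The $n$ intersection points on the axis form a symmetric generator $x_0$. Reflecting a domain from $x_0$ to $x$ shows that $A(Rx)=A(x)$. Hence $R$ acts on the poset $\mc{G}^\infty_s$, permuting the variables $U_i$ as it permutes the $O_i$. This action has a fixed point for every $s$, namely $x_0$ times a power of $U_1$.

For a symmetric domain $D$ between symmetric generators $x$ and $y$, the real Maslov index of \cite{GM} is
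\[
\mu_R(D)=\tfrac12\mu(D)+\tfrac{\epsilon}{4}\bigl(f(x)-f(y)\bigr).
\]
The \emph{real Maslov grading} of an $R$-fixed monomial is $M^R(\x)=\frac12M(\x)+\frac{\epsilon}{4}f(x)+\text{const}$. Its differences are integers, as the proof of Theorem~\ref{thm:embed} shows, and we fix a constant which makes $M^R$ integral. The \emph{real grid complex} $\mathit{GCR}^-$ has the $\F_2$-basis $\bigsqcup_s\mc{G}^R_s$, and the coefficient of $\y$ in $\partial\x$ is one exactly when $D(\x,\y)$ is positive and has real index one. In Xiao's notation, $U_1$ is the variable $u$, the product of the two variables of a symmetric pair of markings is a single variable, and the real Alexander grading is $A/2$. We keep the grading $A$.

\begin{thm}\cite{Xiao}\label{thm:xiao}
The homology of $\mathit{GCR}^-$ is the $\F_2[u]$-module $\HFKR^-(K)$, and the homology of $\mathit{GCR}^-/u$ is $\widehat{\HFKR}(K)$.
\end{thm}

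This theorem serves only to identify the homology groups. The constructions below do not depend on it.

\section{Convexity}\label{sec:convex}

Let $W$ be the affine symmetric group, with generators $s_0,s_1,\dots,s_{n-1}$, and let $W'$ be a second copy, with generators $s'_0,s_1,\dots,s_{n-1}$. Let $\Gamma$ be their amalgamated product over $S_n=\langle s_1,\dots,s_{n-1}\rangle$. This is a Coxeter group of rank $n+1$, in which $s_0s'_0$ has infinite order. It has two diagram automorphisms $\theta_\pm$ which exchange $s_0$ and $s'_0$; they are determined by $\theta_-(s_i)=s_i$ and $\theta_+(s_i)=s_{n-i}$ for $0<i<n$. We write $R_\pm(g)=\theta_\pm(g)^{-1}$.

\begin{thm}\label{thm:embed}
Let $C$ be a finite convex subset of $\mc{G}^\infty_s$. There is a poset isomorphism $J$ from $C$ onto a convex subset of $\Gamma\sm\{e\}$, such that $\ell(J\x)-M(\x)$ is constant. If the diagram is real and $C$ is $R$-invariant, then $J$ can be chosen to commute with $R=R_\epsilon$, and then $\rho(J\x)-M^R(\x)$ is constant on $C^R$.
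\end{thm}

In particular, the shellability of the intervals of $\mc{G}_s$, proved in \cite{Sar}, is a special case of the shellability of Bruhat intervals \cite{BW}.

We first define the map. Regard $W$ as the group of bijections $h$ of $\Z$ with $h(i+n)=h(i)+n$ and $\sum_{i=1}^n(h(i)-i)=0$. Let $Q\subset\Z^n$ be the lattice of vectors with sum zero. For $p\in Q$, let $t_p\in W$ be given by $t_p(i)=i+np_i$ for $1\leq i\leq n$, and let $t'_p$ be the corresponding element of $W'$. Every element of $W$ is uniquely of the form $xt_p$, with $x\in S_n$ and $p\in Q$. The \emph{gaps} of $p$ are the numbers $p_{i+1}-p_i$. Put
\[
N=\tbinom n2,\qquad L(p)=\sum_{i<j}(p_j-p_i).
\]
The length formula $\ell(h)=\sum_{1\leq i<j\leq n}\bigl|\lfloor(h(j)-h(i))/n\rfloor\bigr|$ of \cite[Section 8.3]{BB} gives
\begin{equation}\label{eq:length}
\ell(xt_p)=L(p)-\inv(x)\quad\text{if the gaps of $p$ are positive,}
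\end{equation}
and in that case $xt_p$ has no right descent in $S_n$. For arbitrary $p$, it shows that $\ell(xt_p)$ differs from $\sum_{i<j}|p_j-p_i|$ by at most $N$.

For a domain $D$ which vanishes at the cell $(0,0)$, define $\pi(D)\in Q$ by
\[
\pi(D)_1+\dots+\pi(D)_c=D(c,0)\qquad(0<c<n),
\]
and put $\pi'(D)=\pi(R_-D)$. Thus $\pi$ records the values of $D$ along row $0$, and $\pi'$ records those along column $0$.

A \emph{triple} is an element $\xi=(x,p,q)$ of $S_n\times Q\times Q$, and its gaps are those of $p$ and $q$. The values of a domain along row $0$ and column $0$, away from $(0,0)$, can be changed freely by adding the other columns and rows, and they determine the domain. So for any two triples $\xi=(x,p,q)$ and $\eta=(y,\bar p,\bar q)$, there is a unique domain $D(\xi,\eta)$ from $x$ to $y$ which vanishes at $(0,0)$ and has $\pi=\bar p-p$ and $\pi'=\bar q-q$. These domains add under concatenation. We define
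\[
g(x,p,q)=(t'_q)^{-1}\,w_0\,x\,t_p\in\Gamma.
\]

The reflections act on triples by
\[
R_-(x,p,q)=(R_-x,q,p),\qquad R_+(x,p,q)=(R_+x,q^*,p^*),
\]
where $p^*_i=-p_{n+1-i}$. With these definitions,
\begin{equation}\label{eq:sym}
D(R_\pm\xi,R_\pm\eta)=R_\pm D(\xi,\eta),\qquad g(R_\pm\xi)=R_\pm g(\xi).
\end{equation}
For $R_-$, this is immediate from the definitions. The case of $R_+$ follows by composing with $R_+R_-$. On the torus, that composite is the rotation $(a,b)\mapsto(-a,-b)$, which replaces $x$, $\pi$ and $\pi'$ by $w_0xw_0$, $\pi^*$ and $\pi'^*$. On $\Gamma$, it is the automorphism $\theta_+\theta_-$, which replaces $x$, $t_p$ and $t'_q$ by $w_0xw_0$, $t_{p^*}$ and $t'_{q^*}$.

Suppose that the gaps of $\xi=(x,p,q)$ are positive, and write
\begin{equation}\label{eq:factor}
g(\xi)=d'\cdot(xw_0)\cdot d,\qquad d'=(t'_q)^{-1}w_0,\quad d=w_0t_p.
\end{equation}
By \eqref{eq:length}, $d$ is the minimal element of $S_nt_p$. Since it does not involve $s'_0$, it is also the minimal element of $W'd$. In the same way, $d'$ is the minimal element of $d'W$. Therefore the lengths of the three factors in \eqref{eq:factor} add, and
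\begin{equation}\label{eq:total}
\ell(g(\xi))=L(p)+L(q)-N-\inv(x).
\end{equation}
Moreover, $g(\xi)$ has no left or right descent in $S_n$. It also determines $\xi$ among the triples with positive gaps, because it determines $d'$, and hence $xt_p$.

The next lemma is the type $A$ case of the relation between affine Bruhat order and the quantum Bruhat graph of \cite{BFP}, which is due to Thomas Lam and Mark Shimozono \cite{LS}. We include a proof in the language of rectangles.

\begin{lem}\label{lem:affine}
Let the gaps of $p$ be greater than $2N$. If $E$ is an empty rectangle from $x$ to $y$ which avoids column $0$, then $yt_{p+\pi(E)}$ is a coatom of $xt_p$. Every other coatom of $xt_p$ has the form $xt_{p+\pi(V)}v$, where $v\in S_n$, and $V$ is the sum of the columns $i,\dots,j-1$ for some $1\leq i<j\leq n$.
\end{lem}

\begin{proof}
Let $h=xt_p$. A coatom $h'$ of $h$ is obtained by exchanging, periodically, the values at two positions that form an inversion of $h$. Since the gaps are positive, we may take the positions to be $j$ and $i+kn$, where $1\leq i<j\leq n$ and $1\leq k\leq p_j-p_i$. Put $m=p_j-p_i-k$. Then
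\[
h'(i)=x(j)+n(p_i+m),\qquad h'(j)=x(i)+n(p_j-m),
\]
and $h'$ agrees with $h$ at the other positions in $\{1,\dots,n\}$.

Let $\kappa=\min(k,m)$. As an unordered pair, $p_i$ and $p_j$ have been replaced by $p_i+\kappa$ and $p_j-\kappa$. This lowers $\sum_{a<b}|p_b-p_a|$ by at least $2\kappa$. Hence $1=\ell(h)-\ell(h')\geq2\kappa-2N$, and so $\kappa\leq N$. It follows that $\bar p=p+\kappa(e_i-e_j)$ has positive gaps. Note that $L(\bar p)=L(p)-2\kappa(j-i)$.

Suppose that $\kappa=k$. Then $h'=xt_{\bar p}\cdot(i\,j)$, and $\ell(h')=\ell(h)-2k(j-i)+2(j-i)-1$. This forces $k=1$. Since $e_i-e_j=\pi(V)$, the coatom is of the second kind.

Suppose that $\kappa=m$. Then $h'=yt_{\bar p}$ with $y=x\cdot(i\,j)$, and \eqref{eq:length} gives
\[
\ell(h)-\ell(h')=2m(j-i)+\inv(y)-\inv(x).
\]
Since $|\inv(y)-\inv(x)|\leq2(j-i)-1$, this difference equals one in exactly two cases.

In the first case, $m=0$ and $\inv(y)=\inv(x)+1$. This says that $x(i)<x(j)$, and that no $a$ with $i<a<j$ has $x(i)<x(a)<x(j)$. Equivalently, there is an empty rectangle $E$ from $x$ to $y$ which avoids column $0$ and row $0$. It has $\pi(E)=0$.

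In the second case, $m=1$ and $\inv(y)=\inv(x)-2(j-i)+1$. This says that $x(j)<x(i)$, and that every $a$ with $i<a<j$ has $x(j)<x(a)<x(i)$. Equivalently, there is an empty rectangle $E$ from $x$ to $y$ which avoids column $0$ and crosses row $0$. It has $\pi(E)=e_i-e_j$.

Conversely, every empty rectangle which avoids column $0$ falls into one of these two cases. The corresponding element differs from $h$ by a reflection and has length $\ell(h)-1$, so it is a coatom.
\end{proof}

\begin{lem}\label{lem:coatoms}
Let the gaps of the triple $\xi$ be greater than $2N$. If $D(\xi,\xi_1)$ is an empty rectangle, then $g(\xi_1)$ is a coatom of $g(\xi)$. Every other coatom of $g(\xi)$ has the form $g(\xi_1)v$ or $vg(\xi_1)$, where $v\in S_n$, and $D(\xi,\xi_1)$ is a non-empty sum of consecutive columns or of consecutive rows. In all cases, the gaps of $\xi_1$ are smaller than those of $\xi$ by at most two.
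\end{lem}

\begin{proof}
Concatenate reduced words for the three factors in \eqref{eq:factor}. The coatoms which are obtained by deleting a letter from the last two factors are exactly the elements $d'h'$, where $h'$ is a coatom of $xt_p$. These are listed in Lemma~\ref{lem:affine}, and the domains that occur there have $\pi'=0$. The coatoms which are obtained by deleting a letter from the first factor are handled by applying $R_-$ and using \eqref{eq:sym}.

A rectangle which meets both column $0$ and row $0$ contains the cell $(0,0)$. So every empty rectangle of the form $D(\xi,\xi_1)$ avoids one of the two, and has been accounted for. Finally, each of these steps changes at most one of $p$ and $q$, and it does so by a vector $e_i-e_j$.
\end{proof}

Let us record that
\begin{equation}\label{eq:maslov}
\ell(g(\xi))-\ell(g(\eta))=\mu(D(\xi,\eta))
\end{equation}
for any two triples with positive gaps. By \eqref{eq:total}, both sides are unchanged if we add the same vectors to both triples, so we may assume that the gaps are as large as we like. If $D(\xi,\eta)$ is positive, then \eqref{eq:maslov} follows from Lemmas~\ref{lem:decompose} and~\ref{lem:coatoms}. In general, add enough copies of the rows and columns other than row $0$ and column $0$. This produces a triple $\zeta$ for which both $D(\xi,\zeta)$ and $D(\eta,\zeta)$ are positive, and we subtract.

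\begin{lem}\label{lem:interval}
Let $\xi$ be a triple whose gaps are greater than $2N+2k$, and let $\eta$ be a triple with positive gaps. Suppose that $g(\eta)\leq g(\xi)$, and that their lengths differ by at most $k$. Then $D(\xi,\eta)$ is positive. If in addition $D(\xi,\eta)$ vanishes somewhere in each row and in each column, then every element of $[g(\eta),g(\xi)]$ has the form $g(\zeta)$, with $D(\xi,\zeta)$ and $D(\zeta,\eta)$ positive.
\end{lem}

\begin{proof}
We use induction on $k$. If $g(\eta)=g(\xi)$, then $\eta=\xi$ and there is nothing to prove. Otherwise, let $h$ be any coatom of $g(\xi)$ with $h\geq g(\eta)$, and let $\xi_1$ be the triple provided by Lemma~\ref{lem:coatoms}.

We claim that $g(\eta)\leq g(\xi_1)$. This is clear if $h=g(\xi_1)$. If $h$ is $g(\xi_1)v$ or $vg(\xi_1)$, then project to minimal coset representatives for $S_n$ on the appropriate side. The projection preserves the order, sends $h$ to $g(\xi_1)$, and fixes $g(\eta)$. This proves the claim. By induction, $D(\xi_1,\eta)$ is positive, and hence so is $D(\xi,\eta)=D(\xi,\xi_1)+D(\xi_1,\eta)$.

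Under the additional hypothesis, this equation shows that $D(\xi,\xi_1)$ contains no row or column. Therefore $h=g(\xi_1)$. It also shows that $D(\xi_1,\eta)$ satisfies the additional hypothesis. Every element of the interval other than $g(\xi)$ lies below some such $h$, so the second statement follows by induction as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Choose a monomial $\bo\in\mc{G}^\infty_s$, which we take to be $R$-fixed in the real case. Let $\delta\in Q$ be the vector with $\delta_i=2i-n-1$. Its gaps are all two, and $\delta^*=\delta$. For a positive integer $m$, define
\[
\xi(\x)=\bigl(x,\;m\delta+\pi(D(\bo,\x)),\;m\delta+\pi'(D(\bo,\x))\bigr),\qquad J\x=g(\xi(\x)).
\]
This makes sense because $D(\bo,\x)$ vanishes at the $X$ marking in the cell $(0,0)$. We have $D(\xi(\x),\xi(\y))=D(\x,\y)$. Let $k$ be the largest difference between the Maslov gradings of two elements of $C$, and take $m$ so large that the gaps of $\xi(\x)$ are greater than $2N+2k$ for all $\x\in C\cup\{\bo\}$. Then $J$ is injective on $C$ and misses $e$, and $\ell(J\x)-M(\x)$ is constant by \eqref{eq:maslov}.

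If $\y\preceq\x$ in $C$, then $D(\x,\y)$ is a sum of at most $k$ empty rectangles, none of which contains the cell $(0,0)$. By Lemma~\ref{lem:coatoms}, $J\y\leq J\x$. The converse is the first part of Lemma~\ref{lem:interval}.

Now let $J\y\leq h\leq J\x$. The domain $D(\x,\y)$ vanishes at the $X$ markings, and every row and column has one. So $h=g(\zeta)$, for a triple $\zeta$ such that $0\leq D(\xi(\x),\zeta)\leq D(\x,\y)$. In particular, $D(\xi(\x),\zeta)$ vanishes at the $X$ markings. Its values at the $O$ markings therefore define a monomial $\z\in\mc{G}^\infty_s$ with $\xi(\z)=\zeta$ and $\y\preceq\z\preceq\x$. Since $C$ is convex, $\z\in C$. Hence $J(C)$ is convex.

In the real case, $J$ commutes with $R$ by \eqref{eq:sym}. Let $\x$ be $R$-fixed, and write $J\x=d'yd$ as in \eqref{eq:factor}, with $y=xw_0$. The uniqueness of this factorization gives $d'=R(d)$ and $R(y)=y$. Applying Theorem~\ref{thm:hultman} along a reduced word for $d$, we get $\rho(J\x)=\rho(y)+\ell(d)$, and so
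\[
\rho(J\x)-\tfrac12\ell(J\x)=\rho(y)-\tfrac12\ell(y).
\]
If $\epsilon=-1$, then $y$ is an involution with $f(x)$ fixed points, and by \eqref{eq:incitti} the right side is $\frac14(n-f(x))$. If $\epsilon=+1$, then $y\mapsto yw_0$ is an order reversing bijection from the twisted involutions of $S_n$ to its involutions. It takes $y$ to $x$, which has $f(x)$ fixed points. So by \eqref{eq:incitti}, the right side is $\frac14f(x)$ plus a constant. In both cases,
\[
\rho(J\x)=\tfrac12M(\x)+\tfrac{\epsilon}{4}f(x)+\text{const}.\qedhere
\]
\end{proof}

\section{The real spectrum}\label{sec:spectrum}

From now on, the grid diagram is real. Let $C\subset\mc{G}^\infty_s$ be finite, convex and $R$-invariant, and let $J$ be the embedding constructed above from a choice of $\bo$ and of a large $m$. Define integers $a$ and $b$ by
\[
\rho(J\bo)-1=M^R(\bo)+a,\qquad\ell(J\bo)-1=M(\bo)+a+b.
\]
The proof of Theorem~\ref{thm:embed} shows that these equations persist when $\bo$ is replaced by an element of $C$, which must be $R$-fixed in the first equation. We define
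\[
\mc{X}(C)=\Sigma^{-a-b\sigma}\,\Sigma^\infty Y(J(C)).
\]

\begin{thm}\label{thm:spectrum}
Up to equivariant equivalence, the finite $\Z/2$-spectrum $\mc{X}(C)$ is independent of $\bo$ and $m$. It has the following properties.
\begin{enumerate}
\item The underlying spectrum has one cell of dimension $M(\x)$ for each $\x\in C$. The incidence number of $\x$ and $\y$ is $\pm1$ if $D(\x,\y)$ is an empty rectangle, and is zero otherwise.
\item The geometric fixed point spectrum $\Phi\mc{X}(C)$ has one cell of dimension $M^R(\x)$ for each $\x\in C^R$. The incidence number of $\x$ and $\y$ is $\pm1$ if $D(\x,\y)$ is positive and has real index one, and is zero otherwise.
\end{enumerate}
In particular, the spectra $\mc{X}^-_s=\mc{X}(\mc{G}_s)$ and $\widehat{\mc{X}}_s=\mc{X}(\mc{G}^{<1}_s)$ satisfy
\begin{align*}
H_*(\mc{X}^-_s;\F_2)&\cong\HFK^-(K,s),&H_*(\Phi\mc{X}^-_s;\F_2)&\cong\HFKR^-(K,s),\\
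H_*(\widehat{\mc{X}}_s;\F_2)&\cong\widehat{\HFK}(K,s),&H_*(\Phi\widehat{\mc{X}}_s;\F_2)&\cong\widehat{\HFKR}(K,s).
\end{align*}
There is an equivariant cofiber sequence $\Sigma^{-1-\sigma}\mc{X}^-_{s+1}\to\mc{X}^-_s\to\widehat{\mc{X}}_s$, whose first map induces $U$ on the underlying homology and $u$ on the homology of the geometric fixed points.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:cw} and~\ref{thm:embed}, $Y(J(C))$ has one cell of dimension $M(\x)+a+b$ for each $\x\in C$. The non-zero incidence numbers belong to the pairs $\y\preceq\x$ whose Maslov gradings differ by one. By Lemma~\ref{lem:decompose}, these are the empty rectangles. This proves (1).

We have $\Phi\mc{X}(C)=\Sigma^{-a}\Sigma^\infty Y(J(C^R))$, where the space on the right is formed in $\Gamma^R$. By Theorems~\ref{thm:hultman} and~\ref{thm:embed}, that space has one cell of dimension $M^R(\x)+a$ for each $\x\in C^R$. The non-zero incidence numbers belong to the pairs $\y\preceq\x$ with $\mu_R(D(\x,\y))=M^R(\x)-M^R(\y)=1$. This proves (2), and the four isomorphisms follow.

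Next, consider two choices of $(\bo,m)$. The resulting triples $\xi(\x)$ differ by adding to $(p,q)$ a pair $(\nu,\nu')$ which is independent of $\x$. Since both base monomials are $R$-fixed, $\nu'=\nu$ if $\epsilon=-1$, and $\nu'=\nu^*$ if $\epsilon=+1$. By comparing both choices with a third one which has a much larger $m$, we may assume that the gaps of $\nu$ are positive. Then the second embedding is
\[
\x\mapsto R(t_\nu)\cdot J\x\cdot t_\nu,
\]
and by \eqref{eq:total}, the length of each image has gone up by $2L(\nu)=2\ell(t_\nu)$. Thus, as we run through a reduced word for $t_\nu$, each letter raises all the lengths by two, and Lemma~\ref{lem:suspend} applies at each step. Altogether, $Y(J(C))$ is suspended by $\ell(t_\nu)(1+\sigma)$. At the same time, $a$ and $b$ each increase by $\ell(t_\nu)$. So $\mc{X}(C)$ is unchanged.

Finally, multiplication by $U_1$ identifies $\mc{G}_{s+1}$ with an ideal of $\mc{G}_s$, whose complement is $\mc{G}^{<1}_s$. It lowers $M$ by two and $M^R$ by one. If we use $\bo$ for $\mc{G}_{s+1}$ and $U_1\bo$ for $\mc{G}_s$, with the same $m$, then the two embeddings agree on this ideal. The inclusion of the corresponding subcomplex gives the cofiber sequence.
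\end{proof}

The integral cellular chain complex of $\Phi\mc{X}^-_s$ is a lift of the real grid complex to $\Z$, in which every domain is counted with a sign. The spectrum also gives Steenrod operations on the real grid homology of the diagram. Both can be computed from the finite simplicial pair in Definition~\ref{defn:Y}.

\section{Localization}\label{sec:smith}

The module $\HFK^-(K)$ is the sum of one free summand $\F_2[U]$, whose generator has Alexander grading $-\tau(K)$, and a finite torsion module $\HFK^-_{\mathrm{red}}(K)=\bigoplus_i\F_2[U]/U^{a_i}$ \cite{OSS}. As the proof below confirms, $\HFKR^-(K)$ has the same shape. Let $-\tau_R(K)$ be the grading $A$ of the generator of its free summand, and write its torsion submodule as $\HFKR^-_{\mathrm{red}}(K)=\bigoplus_j\F_2[u]/u^{b_j}$.

\begin{thm}\label{thm:smith}
Let $K$ be a strongly invertible knot. For each $s$, there is a spectral sequence from $\HFK^-(K,s)\otimes\F_2[\vartheta,\vartheta^{-1}]$ to $\HFKR^-(K,s)\otimes\F_2[\vartheta,\vartheta^{-1}]$, where the Maslov gradings are disregarded. Moreover,
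\[
\sum_j\min(k,b_j)\leq\sum_i\min(k,a_i)\quad\text{for all }k\geq1,
\]
and
\[
|\tau(K)-\tau_R(K)|\leq\dim\HFK^-_{\mathrm{red}}(K)-\dim\HFKR^-_{\mathrm{red}}(K).
\]
\end{thm}

\begin{proof}
For a finite pointed $\Z/2$-CW complex $Y$, the localization theorem provides a spectral sequence from $\widetilde H_*(Y;\F_2)\otimes\F_2[\vartheta,\vartheta^{-1}]$ to $\widetilde H_*(Y^{\Z/2};\F_2)\otimes\F_2[\vartheta,\vartheta^{-1}]$. In particular, the dimension of $\widetilde H_*(Y^{\Z/2};\F_2)$ is at most that of $\widetilde H_*(Y;\F_2)$, and it has the same parity; see \cite[Chapters III and VII]{Bre}. We apply this to $Y(J(\mc{G}_s))$ and to $Y(J(\mc{G}^{<k}_s))$. By Theorem~\ref{thm:spectrum}, we obtain the spectral sequence and the inequalities
\begin{align}
\dim\HFKR^-(K,s)&\leq\dim\HFK^-(K,s),\label{eq:minus}\\
\dim H_*(\mathit{GCR}^-/u^k,s)&\leq\dim H_*(\mathit{GC}^-/U_1^k,s).\label{eq:trunc}
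\end{align}

By \eqref{eq:trunc} with $k=1$, the quotient of $\HFKR^-(K)$ by $u$ is finite dimensional. Since the Alexander grading is bounded above, $\HFKR^-(K)$ is finitely generated. For $s\ll0$, the right side of \eqref{eq:minus} is one, and by parity so is the left side. Thus $\HFKR^-(K)$ has rank one.

The homology of $\mathit{GC}^-/U_1^k$ in grading $s$ is an extension of two pieces: the cokernel of $U^k$ in grading $s$, and the kernel of $U^k$ in grading $s+k$. Its total dimension is therefore $k+2\sum_i\min(k,a_i)$. The same holds in the real theory, and summing \eqref{eq:trunc} over $s$ gives the first inequality.

Let $r$ and $r'$ be the dimensions of the ordinary and the real torsion submodules, and let $m$ be large. Summing \eqref{eq:minus} over $s\geq-m$ gives
\[
(m-\tau_R(K)+1)+r'\leq(m-\tau(K)+1)+r.
\]
Now take $k=2m$, and sum \eqref{eq:trunc} over $s\leq-m$. On the right side, the cokernel contributes $m+\tau(K)$, all of it from the free summand, and the kernel contributes $r$. The left side is computed in the same way, so
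\[
(m+\tau_R(K))+r'\leq(m+\tau(K))+r.
\]
Together, these give $|\tau(K)-\tau_R(K)|\leq r-r'$.
\end{proof}

The case $k=1$ of \eqref{eq:trunc} is Hendricks's inequality for the hat version \cite[Section 1]{Hen}.

It remains to decide whether $\mc{X}^-_s$ is an invariant of the strongly invertible knot. Grid moves change the markings and may change the group $\Gamma$, and we do not know how to realize the commutation maps by convex subsets. We have also not compared the underlying spectrum with that of \cite{MS}, whose definition is quite different. One would expect them to agree, and one would expect $\Phi\widehat{\mc{X}}_s$ to be related to the real Seiberg--Witten homotopy types of \cite{KMT}.

\end{document}
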